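# Dynamical threshold and hysteresis law for the dc to ac Josephson transition in an atom dc-SQUID

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the velocity at which a ring condensate with two moving Josephson junctions switches from the dc to the ac regime, for barriers that start from rest, approach the critical velocity, and stop again. We use the nonlinear two-mode equations with position-dependent parameters, for a small ratio $\epsilon$ of the drive frequency to the plasma frequency. We prove that there is a threshold, sharp up to an exponentially thin window, set by a trajectory that passes from the line of energy minima to the line of saddles. For a sinusoidal current-phase relation, the threshold differs from the static critical velocity by an explicit oscillating term of order $\epsilon^{5/2}$. The transition can therefore occur below the critical velocity, and dc transport can survive above it. We also derive the hysteresis law. At a small relative detuning $\delta$ below threshold, the oscillation left in the condensate has an action proportional to $[\epsilon\ln(\epsilon^{4/3}/|\delta|)]^{5/3}$, with an explicit coefficient.

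## I. Introduction

An atom dc superconducting quantum interference device (dc-SQUID) is a toroidal Bose-Einstein condensate divided by two tunnel barriers. Moving the barriers toward each other imposes a bias current. At low speed the atoms tunnel without building up a chemical potential difference, which is the dc Josephson regime. At high speed the phase difference runs and the barriers compress one sector, which is the ac regime. This use of a moving barrier was proposed in Ref. [1] and realized in Refs. [2,3].

Cataldo [4] located both regimes on the energy landscape of a two-mode (TM) model, where the transition occurs when the bias reaches the static critical current. That work also simulated symmetric barrier trajectories that just touch the critical point. Two nearly equal peak velocities gave, respectively, a transition and a strongly hysteretic return, the latter after a short excursion along the line of saddles. The threshold was bracketed numerically, and no expression was given for it or for the size of the hysteresis. Later studies have addressed rotation sensing [5], persistent-current states [6], and dissipative retrapping [7].

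Several related problems are understood. Early escape caused by initial plasma oscillations was studied for linear current ramps in Ref. [8]. A monotone sweep through the critical point is governed by the first Painlevé equation [9]. Slow passage through an exact crossing of Hamiltonian equilibrium branches was treated in Ref. [10]. For a pulse that turns back, an overdamped system tolerates an overshoot proportional to the driving rate [11]. Solutions that follow an unstable branch are known as canards [12], and they occur in overdamped junctions [13]. To our knowledge, the threshold and the hysteresis of a near-critical pulse have not been obtained in the inertial case, which is that of the atom dc-SQUID.

In this work we derive both, starting from the TM equations used in Ref. [4]. The main tool is an energy measured relative to an exact critical trajectory, which turns out to be monotone during the passage.

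Section II introduces the model and its energy landscape. The results are stated in Sec. III A and proved in Secs. III B–III F. They are compared with the earlier simulations in Sec. III G, and Sec. IV concludes.

## II. The system and TM equations of motion

### A. Moving barriers

Barriers at angles $\theta$ and $\pi-\theta$ divide $N$ atoms between two wells. Let $Z$ be the imbalance, $\phi$ the phase difference, and $x=-\phi$. The TM equations read [4,14]

$$
\begin{aligned}
\hbar\dot Z&=j\equiv\Delta E\,\frac{\sqrt{1-Z^2}\,(1-2Z_0^2+Z_0Z)}{(1-Z_0^2)^{3/2}}\sin x-NS(1-Z^2)\sin2x,\\
\hbar\dot x&=N(Z_0-Z)(U+BZ).
\end{aligned}\tag{1}
$$

Here $Z_0$ is the stationary imbalance, $\Delta E$ the tunneling splitting, $S$ the pair-hopping parameter, and $U+BZ$ the effective interaction. As in the computations of Ref. [4], the memory term proposed there for accelerated barriers is not included.

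All parameters are smooth functions of $\theta\in[-\theta_0,\theta_0]$. By mirror symmetry, $Z_0$ and $B$ are odd and the others are even. We assume that $|Z_0|<1$ and that $\Delta E$, $\partial_\theta Z_0$, $U$ and $U+BZ_0$ are positive.

We put $s=\omega t-\pi\in[-\pi,\pi]$ and denote $d/ds$ by a prime. The trajectory of Ref. [4] is

$$\theta(s)=\theta_0(s+\sin s)/\pi .\tag{2}$$

We allow any smooth odd $\theta(s)$ with $\theta'>0$ in the interior and $\theta'(-\pi)=\theta''(-\pi)=0$. Initially $Z=Z_0$ and $x=x_i$, so that $x_i=0$ is the ground state.

Let $\sigma=Z_0'(0)$. The static critical value $\omega_c$ is defined by $\hbar\omega_c\sigma=\max_x j$, evaluated at $\theta=Z=0$. The control parameter $\lambda=\omega/\omega_c$ is the ratio $f_{\max}/f_c$ of rotation frequencies used in Ref. [4]. We introduce

$$
n=\frac{Z_0-Z}{\sigma},\quad b=\frac{Z_0'}{\sigma},\quad J=\frac{j}{\hbar\omega_c\sigma},\quad u=\frac{U+BZ}{U(0)},\quad \epsilon^2=\frac{\hbar\omega_c}{NU(0)\sigma},
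$$

and regard $J$ and $u$ as functions of $(s,n,x)$ and $(s,n)$. Then

$$n'=b-J/\lambda,\qquad \lambda\epsilon^2x'=un .\tag{3}$$

For $S=0$ we have $\epsilon=\omega_c/\omega_p(0)$, where $\hbar\omega_p(\theta)=[N\Delta E(U+BZ_0)]^{1/2}$ is the plasma energy. We study $\epsilon\to0$ with $b,J,u$ fixed. This is the Josephson regime $NU\gg\Delta E$.

For small $n$, the relation $v\equiv\epsilon^2x'=un/\lambda$ can be solved for $n$. Equations (3) then become

$$
\epsilon^2x''=G(s,x,v,\lambda),\qquad F(s,x,\lambda)\equiv G|_{v=0}=u_0(\lambda b-J_0)/\lambda^2 ,\tag{4}
$$

with $G$ smooth and independent of $\epsilon$. The subscript on $u_0$ and $J_0$ means $n=0$. The force $F$ is even in $s$.

### B. Energy landscape

We assume that at $\lambda=1$ the critical point is reached only at $s=0$, and nondegenerately:

- For $s\ne0$, $F(s,\cdot,1)$ has two zeros per period, both simple. They are a minimum $x_m(s)$ and a saddle $x_M(s)>x_m(s)$, with $x_m(\pm\pi)=0$.
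- $F(0,\cdot,1)\ge0$ has a single zero $x_c$ per period. There $\beta\equiv F_{xx}>0$ and $F_{ss}<0$.

By the Morse lemma, the curve $x_0(s)$ equal to $x_m$ for $s\le0$ and to $x_M$ for $s\ge0$ is smooth, with $x_0'(0)=\nu\equiv(-F_{ss}/\beta)^{1/2}$. Along it, at $v=0$ and $\lambda=1$, we define

$$
q=F_x,\quad p=F_\lambda=u_0b,\quad \gamma=-G_v=J_n-\frac{u_0'}{u_0},\quad m=\exp\!\int_0^s\!\gamma .\tag{5}
$$

The function $q$ has the sign of $s$, and $q'(0)=\kappa\equiv\beta\nu$. Also $p(0)=1$, and $\gamma(0)=0$ by symmetry. Since $b$ has a zero of at least second order at $-\pi$, we have $x_0'(-\pi)=p(-\pi)=0$.

For $S=0$ these quantities are explicit. Let $r(s)$ be the ratio of the bias current to the local critical current at $\lambda=1$, and let $w=\omega_p^2(\theta)/\omega_p^2(0)$. Differentiating Eq. (1) shows that $J_n=0$ at $n=0$, and we obtain

$$
\sin x_0=r,\quad |q|=w\sqrt{1-r^2},\quad m=1/u_0,\quad\beta=1,\quad \kappa=\nu=\sqrt{-r''(0)} .\tag{6}
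$$

The two assumptions then say that $r<1$ for $s\neq0$ and that $r''(0)<0$.

To measure oscillations we set $P=n/\epsilon$ and $\tau=s/\epsilon$. Freezing $s$ and letting $\epsilon\to0$ gives the Hamiltonian system

$$dx/d\tau=u_0P/\lambda,\qquad dP/d\tau=b-J_0/\lambda .\tag{7}$$

We denote by $A(s)$ the area enclosed by the orbit of Eq. (7) through the current state. It is proportional to the action. The area of the separatrix loop at $\lambda=1$ is $A_{\rm sep}(s)$, which is continuous and positive on $(0,\pi]$. Near $s=0$ the force is $\beta[(x-x_c)^2-\nu^2s^2]/2$ to leading order, and integration over the loop gives

$$A_{\rm sep}(s)=\tfrac{24}{5}\beta^{1/2}(\nu s)^{5/2}[1+O(s)],\tag{8}$$

where the bracket is a $C^1$ function of $s$.

## III. Adiabatic barrier motion: dc-ac transition and hysteresis

### A. Threshold and hysteresis law

**Result 1 (threshold).** There are $\epsilon_0,\delta_0,\ell_0>0$ with the following property. For $\epsilon<\epsilon_0$ and $|x_i|\le\epsilon^{3/2}$ there is a value

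$$
\lambda_*=1+x_0''(0)\,\epsilon^2+K\epsilon^{1/2}a\,\sin\!\Big(\frac{\Theta}{\epsilon}-\frac\pi4\Big)+O(\epsilon|x_i|+\epsilon^3),\tag{9}
$$

where

$$
a=x_i+\frac{\epsilon^2x_0''(-\pi)}{|q(-\pi)|},\quad K=\Big[\frac{\kappa\,m(-\pi)\,|q(-\pi)|^{1/2}}{\pi}\Big]^{1/2},\quad \Theta=\int_{-\pi}^0\!\sqrt{|q|}\,ds ,\tag{10}
$$

such that, with $\delta=\lambda-\lambda_*$:

(a) For $\delta=0$, $x=x_0+O(\epsilon^{4/3})$ on the whole trajectory.

(b) For $e^{-\ell_0/\epsilon}\le\delta\le\delta_0$, the condensate switches to the ac regime. The phase runs, and $Z$ stays within $O(\epsilon)$ of its value at the moment of switching.

(c) For $e^{-\ell_0/\epsilon}\le-\delta\le\delta_0$, the condensate stays in the dc regime. There is no phase slip, $Z-Z_0=O(\epsilon)$ throughout, and the final state lies on a closed orbit around $x=0$.

For $S=0$ we have $x_0(-s)=\pi-x_0(s)$, so $x_0''(0)=0$. Starting from the ground state, the shift is then of order $\epsilon^{5/2}$ and proportional to the initial jerk of the barriers. For example, if $\Delta E$, $u_0$ and $\partial_\theta Z_0$ are constant, the trajectory (2) gives $r=\cos^2(s/2)$ and

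$$
\frac{f_{\max}^*}{f_c}=1+\frac{\epsilon^{5/2}}{2^{5/4}\sqrt\pi}\,\sin\!\Big(\frac1\epsilon\int_0^\pi\!\big[1-\cos^4\tfrac s2\big]^{1/4}ds-\frac\pi4\Big)+O(\epsilon^3).\tag{11}
$$

**Result 2 (hysteresis).** Let $S=0$, and let $\epsilon\to0$ in case (c) in such a way that $\Lambda\equiv\ln(\epsilon^{4/3}/|\delta|)\to\infty$. Then

$$
\frac{A(\pi)}{A_{\rm sep}(d)}\to1,\qquad\text{where}\quad\int_0^d\!\sqrt q\,ds=\epsilon\Lambda .\tag{12}
$$

If also $\epsilon\Lambda\to0$, Eqs. (6) and (8) reduce this to

$$
A(\pi)=\frac{24}{5}\Big[\frac{3\nu\epsilon}{2}\ln\frac{\epsilon^{4/3}}{|\delta|}\Big]^{5/3}[1+o(1)].\tag{13}
$$

In the latter limit the energy left in the condensate is $\hbar I_c\,[\omega_p(\theta_0)/\omega_p(0)]\,A(\pi)/2\pi$, with $I_c=N\Delta E(0)/2\hbar$.

The smallness of the shift in Eq. (11) has a simple origin. On the scale $s\sim\epsilon^{2/3}$, Eq. (4) reduces to $\hat x_{tt}=\hat x^2-t^2+\hat\lambda$, with $\hat\lambda\propto(\lambda-1)\epsilon^{-4/3}$. One would therefore expect a shift of order $\epsilon^{4/3}$. However, for $\hat\lambda=0$ this equation, also known from combustion theory [15], has the exact solution $\hat x=t$, which joins minima to saddles. What remains is the effect of the weak plasma oscillation launched at the start, which arrives with phase $\Theta/\epsilon$.

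In the proofs, $C$, $c$ and the constants implied by $\lesssim$, $\asymp$ and $O(\cdot)$ do not depend on $\epsilon$, $\lambda$ or $x_i$. We write $\alpha=|x_i|+\epsilon^2\le2\epsilon^{3/2}$.

### B. The critical trajectory

We first solve the linear problem

$$
\mathcal Ly\equiv\epsilon^2(y''+\gamma y')-qy=\mu p+g,\qquad y(-\pi)=a,\quad y'(-\pi)=a_1,
$$

choosing the number $\mu$ so that no exponentially growing part appears.

Define the smooth increasing function $\zeta(s)$ by $\zeta\zeta'^2=q$ and $\zeta(0)=0$. Put

$$\xi=\epsilon^{-2/3}\zeta,\qquad E=\exp[\tfrac23\max(\xi,0)^{3/2}],\qquad\rho=|s|+\epsilon^{2/3}.$$

We apply Olver's theorem for a simple turning point (Ref. [16], Chap. 11, Theorem 3.1) to $m^{1/2}y$. It gives two solutions of $\mathcal Ly=0$,

$$
\chi_1=(m\zeta')^{-1/2}[{\rm Ai}(\xi)+e_1],\qquad \chi_2=(m\zeta')^{-1/2}[{\rm Bi}(\xi)+e_2],
$$

with $|e_k|\lesssim\epsilon(1+|\xi|)^{-1/4}E^{\mp1}$ and $|de_k/d\xi|\lesssim\epsilon(1+|\xi|)^{1/4}E^{\mp1}$ uniformly on $[-\pi,\pi]$. The upper sign refers to $k=1$. It follows that

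$$
\rho^{1/4}|\chi_k|+\epsilon\rho^{-1/4}|\chi_k'|\lesssim\epsilon^{1/6}E^{\mp1},\qquad \mathcal W\equiv m(\chi_1\chi_2'-\chi_1'\chi_2)\asymp\epsilon^{-2/3}.\tag{14}
$$

We also need the integrals

$$
\begin{gathered}
\Big|\int_{-\pi}^s m\chi_2p\Big|\lesssim\epsilon^{2/3}E(s),\qquad \Big|\int_s^\pi m\chi_1p\Big|\lesssim\frac{\epsilon^{2/3}}{E(s)},\\
\int_{-\pi}^\pi m\chi_1p=\kappa^{-1/2}\epsilon^{2/3}[1+O(\epsilon^{1/2})].
\end{gathered}\tag{15}
$$

To obtain them, integrate the Airy parts by parts, using $|\int_{-\infty}^\xi{\rm Bi}|\lesssim E$ and $|\int_\xi^\infty{\rm Ai}|\lesssim1/E$. For the last one, use that $\int_\xi^\infty{\rm Ai}$ differs from the indicator function of $\xi<0$ by $O((1+|\xi|)^{-3/4})$, and that $\zeta'(0)=\kappa^{1/3}$. The errors $e_k$ contribute $O(\epsilon^{7/6}E^{\mp1})$.

By variation of constants, the coefficient of $\chi_2$ vanishes at $s=\pi$ exactly when

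$$
\epsilon^2\big[m(\chi_1a_1-\chi_1'a)\big]_{s=-\pi}+\int_{-\pi}^\pi m\chi_1(\mu p+g)=0 .\tag{16}
$$

This fixes $\mu$. The solution is then

$$
y=c_1\chi_1-\frac{1}{\epsilon^2\mathcal W}\Big[\chi_1\!\int_{-\pi}^s\! m\chi_2(\mu p+g)+\chi_2\!\int_s^\pi\! m\chi_1(\mu p+g)\Big],
$$

where $|c_1|\lesssim\epsilon^{-1/6}(|a|+\epsilon|a_1|)$. We use the norms

$$
\mathcal N(y,\mu)=\sup_s\big(\rho^{1/4}|y|+\epsilon\rho^{-1/4}|y'|\big)+\epsilon^{-1/2}|\mu|,\qquad \|g\|=\int_{-\pi}^\pi\rho^{-1/4}|g| .
$$

Since $E\ge1$ is nondecreasing, Eqs. (14)–(16) give

$$\mathcal N\lesssim|a|+\epsilon|a_1|+\epsilon^{-1}\|g\| .\tag{17}$$

The expansion of ${\rm Ai}'$ at large negative argument gives

$$\chi_1'(-\pi)=\epsilon^{-5/6}(\pi m)^{-1/2}|q|^{1/4}\,[\sin(\Theta/\epsilon-\pi/4)+O(\epsilon)],$$

with $m$ and $q$ taken at $-\pi$. Substitution in Eq. (16) yields

$$
\mu=K\epsilon^{1/2}a\sin(\Theta/\epsilon-\pi/4)+O\big(\epsilon|a|+\epsilon^{3/2}|a_1|+\epsilon^{-1/2}\|g\|\big).\tag{18}
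$$

We now return to Eq. (4) and write

$$
x=x_0+\epsilon^2x_1+y,\quad \lambda=1+\epsilon^2\lambda_1+\mu,\quad \lambda_1=x_0''(0),\quad x_1=\frac{x_0''+\gamma x_0'-\lambda_1p}{q}.
$$

The numerator of $x_1$ vanishes at $s=0$, so $x_1$ is smooth. The initial conditions give the value of $a$ in Eq. (10), and $a_1=O(\epsilon^2)$. Taylor's formula gives $\mathcal Ly=\mu p+g$, with

$$g=O(\epsilon^4+\epsilon^2R+R^2),\qquad R=|y|+\epsilon^2|y'|+|\mu|\lesssim\rho^{-1/4}\mathcal N .$$

The derivatives of $g$ with respect to $(y,\epsilon^2y',\mu)$ are $O(\epsilon^2+R)$.

The integral $\int\rho^{-3/4}$ is bounded. On a ball $\mathcal N\le C\alpha$ we therefore have $\|g\|\lesssim\alpha^2$, with Lipschitz constant $O(\alpha)$. By Eq. (17), solving the linear problem with this $g$ maps a suitable such ball into itself and contracts by a factor $O(\alpha/\epsilon)=O(\epsilon^{1/2})$.

The fixed point is an exact solution $x_*$ of Eq. (4), at a parameter value $\lambda_*$. Equation (18) gives Eq. (9). The bound $\mathcal N\lesssim\alpha$ gives

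$$
x_*-x_0=O(\epsilon^{4/3}),\quad x_*'-x_0'=O(\epsilon^{1/2}),\quad v_*=O(\epsilon^2),\quad v_*'=G=O(\epsilon^{4/3}).\tag{19}
$$

This proves (a). Note also that $\lambda_*-1=O(\epsilon^2)$.

### C. Energy relative to the critical trajectory

From now on $y=x-x_*$, where $x$ has the same initial state as $x_*$ and parameter $\lambda=\lambda_*+\delta$, with $\delta\neq0$. We choose small constants in the order $\bar y$, $s_1$, $\delta_0$, $\ell_0$, $\epsilon_0$, each sufficiently small given the preceding ones.

#### 1. Approach to the critical point

On $[-\pi,-s_1]$, the minimum $X(s,\lambda)$ is a simple zero of $F$, and $X=X'=0$ at $s=-\pi$ for every $\lambda$. Let $\Omega^2=-F_x(s,X,\lambda)$. If $\epsilon^2z''+O(\epsilon^2)z'+\Omega^2z=g$, the norm $e=(\epsilon^2z'^2+\Omega^2z^2)^{1/2}$ satisfies

$$|e'|\lesssim e+|g|/\epsilon .\tag{20}$$

We apply this first to $z=x-X-\epsilon^2(X''-G_vX')/F_x$, with coefficients evaluated at the minimum. Here $e=O(\alpha)$ initially and $g=O(\epsilon^4+\epsilon^2e+e^2)$. Gronwall's inequality gives $e=O(\alpha)$ throughout, so $x-X$ and $v$ are $O(\alpha)$.

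We apply it next to $z=\partial_\lambda x-X_\lambda$, which has zero initial data. The variational equation and the identity $F_xX_\lambda+F_\lambda=0$ give $g=O(\alpha)(1+|z|)$. Hence $e=O(\epsilon^{1/2})$. Integrating over $\lambda$, we find at $s=-s_1$

$$y=\delta\,[\,p/|q|+o(1)],\qquad \epsilon y'=o(\delta),\tag{21}$$

as $\delta_0,\epsilon\to0$ at fixed $s_1$.

#### 2. Monotonicity

In the region $|s|\le s_1$, $|y|\le\bar y$, we subtract the equations for $x$ and $x_*$:

$$\epsilon^2(y''+\Gamma y')=Q(s,y)+\delta\,\tilde p(s,y).\tag{22}$$

Here $Q=G(s,x_*+y,v_*,\lambda_*)-G(s,x_*,v_*,\lambda_*)$. The function $\tilde p$ is an average of $G_\lambda(s,x_*+y,v_*,\cdot)$ between $\lambda_*$ and $\lambda$, and $\Gamma$ is a bounded average of $-G_v$. By Eq. (19),

$$
Q_y(s,0)=q+O(\epsilon^{4/3}),\quad \tfrac\beta2\le Q_{yy}\le2\beta,\quad Q_{sy}\ge\tfrac\kappa2,\quad \tfrac12\le\tilde p\le2,\quad|\tilde p_s|\le C .
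$$

The third bound holds because $Q_{sy}=G_{xs}+G_{xx}x_*'+G_{xv}v_*'$ is close to $\beta\nu$. It expresses the fact that $x_*$ crosses the critical point at finite speed.

We define the negative of the relative energy,

$$h=W-\tfrac12\epsilon^2y'^2,\qquad W(s,y)=\int_0^y(Q+\delta\tilde p)\,dy .$$

Equation (22) gives $h'=W_s+\epsilon^2\Gamma y'^2$. With $C$ independent of $\bar y$ and $s_1$, we have

$$W_s\ge\kappa y^2/4-C|\delta y|,\qquad |W|\le C\bar y\,y^2+2|\delta y| .$$

By Eq. (21), $h(-s_1)=\delta^2[p^2/(2|q|)+o(1)]$. This exceeds $\delta^2/\bar y$, because $|q(-s_1)|\simeq\kappa s_1\ll\bar y$.

Suppose now that $h\ge\delta^2/\bar y$ at some time. Then $W\ge h$ forces $|\delta|\le C\bar y|y|$. Moreover $\epsilon^2y'^2\le2W$, which also keeps $v$ small. Combining these bounds gives $h'\ge(\kappa/4-C\bar y)y^2>0$, so the supposition persists. We conclude that, as long as the solution stays in the region,

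$$h>0,\qquad h'\ge\kappa y^2/8,\qquad |y|\ge|\delta|,\qquad \operatorname{sgn}y=\operatorname{sgn}\delta .\tag{23}$$

Thus the solution cannot cross the critical trajectory.

#### 3. Time spent near the saddle

Suppose that $0<Y_{\min}\le Y\le Y_{\max}$ and $\epsilon^2(Y''+\Gamma Y')\ge k^2Y$ on an interval of length $T$ centered at $s_c$, with $\epsilon|\Gamma|\le k$. The maximum principle gives

$$Y\le Y_{\max}\frac{\cosh[k(s-s_c)/2\epsilon]}{\cosh(kT/4\epsilon)} .$$

Evaluating at $s_c$, we obtain

$$T\le(4\epsilon/k)\ln(2Y_{\max}/Y_{\min}).\tag{24}$$

### D. Above threshold: the ac regime

Let $\delta\ge e^{-\ell_0/\epsilon}$. If $y$ stayed below $\bar y$ up to $s_1$, Eqs. (22) and (23) would give

$$\epsilon^2(y''+\Gamma y')\ge\kappa s_1y/4,\qquad \delta\le y\le\bar y\qquad\text{on }[s_1/2,s_1].$$

This contradicts Eq. (24) for small $\ell_0$. Hence $y$ first reaches $\bar y$ at a time $s_e$ with $|s_e|\le s_1$. At that time $\epsilon x'$ is positive and bounded, and $x=x_c+\bar y+O(s_1)$.

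The mean of $F(0,\cdot,1)$ over any interval starting at $x(s_e)$ is at least a constant $c(\bar y)>0$. The force $F(s_e,\cdot,\lambda)$ differs from it by $O(s_1+\delta_0)$ and so has the same property. The frozen orbit therefore runs with unbounded velocity. By continuous dependence on bounded intervals of $\tau$, for any fixed $M$ the true solution has $n\ge M\epsilon$ at a time $s_e+O(\epsilon)$.

Let $\mathcal J$ be a periodic primitive of $J$ with respect to $x$. While $Z$ remains small, $u$ is positive and Eq. (3) gives

$$\Big(n+\frac{\epsilon^2\mathcal J}{un}\Big)'=b+O(\epsilon^2/n^2).$$

We take $M$ large. Since $b\ge1/2$ on $[-s_1,2s_1]$, we obtain $n\gtrsim\epsilon+s-s_e$ up to $s=2s_1$. Since $b\ge0$ afterward, $n$ then stays bounded away from zero.

The error term integrates to $O(\epsilon)$, so $n=\int_{s_e}^sb+O(\epsilon)$. This means $Z=Z_0(s_e)+O(\epsilon)$, which confirms that $Z$ remains small. The phase runs because $n>0$, and (b) follows.

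### E. Below threshold: the dc regime

Let $\delta<0$ and $Y=-y>0$. We have

$$W(s,-\bar y)\le Cs_1\bar y^2-\beta\bar y^3/12+2\delta_0\bar y<0 .$$

Since $W\ge h>0$, the solution cannot reach $Y=\bar y$. Equation (23) thus holds on all of $[-s_1,s_1]$.

#### 1. Capture into the well

Let $d\le s_1/2$ be such that $\tilde\epsilon\equiv\epsilon d^{-3/2}\to0$ and $\delta/d^2\to0$. On $[d/2,2d]$, the inequality $W\ge h>0$ implies

$$Y\lesssim d,\qquad\epsilon|Y'|\lesssim d^{3/2},\qquad h\lesssim d^2Y .$$

For a small constant $c_0$, Eq. (22) also gives $\epsilon^2(Y''+\Gamma Y')\ge c\,dY$ whenever $Y\le c_0d$.

We call a time with $Y\ge c_0d$ a *visit*. After a visit, $Y\ge c_0d/2$ for a time $c\tilde\epsilon d$, during which $h$ gains at least $c\tilde\epsilon d^3$. After $k$ such episodes, $Y\gtrsim k\tilde\epsilon d$ at all later times in the interval. By Eq. (24), the next visit then occurs within a time $C\tilde\epsilon d\ln[C/(k\tilde\epsilon)]$. Summing over $k\lesssim\eta/\tilde\epsilon$, for a small fixed $\eta$, we find that

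$$h\ge\eta d^3\quad\text{within a time }Cd\,\eta\ln(1/\eta)\text{ of any visit in }[d/2,3d/2].\tag{25}$$

By Eq. (19), $h$ equals the energy gap between the state and the frozen saddle, up to $o(d^3)$. Once Eq. (25) holds, the state therefore lies inside the separatrix loop, at a distance from it that is fixed on the scale of the loop.

#### 2. Return to rest

We use the single-frequency averaging theorem [17] in the following form. Consider a smooth $O(\epsilon)$ perturbation of a slowly varying planar Hamiltonian system, in a compact region filled by regular closed orbits. The enclosed area follows the averaged equation with error $O(\epsilon)$ over bounded slow times, provided the averaged solution stays inside the region. The averaged rate is the integral of the divergence of the perturbation over the enclosed area. For Eq. (3) this reads

$$A'=-\lambda^{-1}\iint J_n(s,0,x)\,dx\,dP .\tag{26}$$

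Thus $|A'|\le CA$, and $A'=0$ for $S=0$.

To prove (c) it suffices to treat every sequence $\epsilon\to0$ along which $\delta\to\delta_\infty\in[-\delta_0,0]$. If $\delta_\infty<0$, the minimum is nondegenerate for all $s$. Equation (20) then applies on $[-\pi,\pi]$, and $x$ follows the minimum to within $O(\alpha)$.

If $\delta_\infty=0$, we take for $d$ a small constant $d_0$, chosen before $\ell_0$. Since $Y\ge e^{-\ell_0/\epsilon}$, Eq. (24) gives a visit in $[d_0/2,d_0]$ when $\ell_0\ll d_0^{3/2}$. By Eq. (25), at $s=2d_0$ the state is inside the loop and away from the separatrix.

On $[2d_0,s_1]$, Eq. (8) gives $A_{\rm sep}'/A_{\rm sep}\ge1/s>C$, so the averaged ratio $A/A_{\rm sep}$ decreases. On $[s_1,\pi]$ we have $A\le CA_{\rm sep}(2d_0)\le A_{\rm sep}(s)/2$ for small $d_0$. Only an upper bound on $A$ is needed, so the averaging theorem need only be used while $A$ exceeds a small constant, away from the center of the well. The orbit remains closed until $s=\pi$, and $n=\epsilon P=O(\epsilon)$. This completes the proof of Result 1.

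### F. Hysteresis

We now assume the hypotheses of Result 2, with $d$ given by Eq. (12). Then $d\lesssim\ell_0^{2/3}\ll d_0$, $\tilde\epsilon\asymp1/\Lambda\to0$, and both $\delta$ and $\lambda-1$ are $o(d^2)$.

#### 1. Departure from the line of saddles

At $s=-\epsilon^{2/3}$ we have $W\le-c\epsilon^{2/3}Y^2+2|\delta|Y$. Together with $h>0$, this gives $Y+\epsilon^{2/3}|Y'|\lesssim|\delta|\epsilon^{-2/3}$.

Put $s=\epsilon^{2/3}t$ and $Y=|\delta|\epsilon^{-2/3}V$. On bounded intervals of $t$, Eq. (22) becomes

$$V_{tt}=\kappa tV+1+o(1),$$

with bounded data at $t=-1$. Since $V>0$, we have $V_{tt}\ge1/2$ for $t\ge0$. For any large fixed $T$, therefore, both $V(T)$ and $V_t(T)$ lie between $1$ and a constant $C_T$.

For $s\ge T\epsilon^{2/3}$, and as long as $Y\le\eta s$,

$$\epsilon^2(Y''+\Gamma Y')=[1+O(\eta)]\,qY+|\delta|\tilde p .$$

Consider the functions

$$Y_\pm=C_\pm|\delta|\epsilon^{-2/3}\exp\Big[\frac{1\pm C\eta}{\epsilon}\int_{T\epsilon^{2/3}}^s\sqrt q\Big].$$

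For $T^{-3/2}\ll\eta$, large $C_+$ and small $C_-$, they are a supersolution and a subsolution, with values and derivatives correctly ordered at $T\epsilon^{2/3}$. The first-order system for $(Y,Y')$ has nonnegative off-diagonal coefficients, so this order persists.

The first time $s_\eta\ge T\epsilon^{2/3}$ at which $Y=\eta s$ therefore obeys

$$[1+O(\eta)]\,\epsilon^{-1}\!\int_0^{s_\eta}\!\sqrt q=\Lambda+\ln(s_\eta\epsilon^{-2/3})+O_\eta(1).$$

The logarithm is negligible compared with the left side, so $s_\eta=d\,[1+O(\eta)+o(1)]$.

At $s_\eta$ we have $h\le W\lesssim\eta^2d^3$ and $Y'>0$. The function $Y$ keeps increasing until a visit, which by Eq. (24) occurs within a time $o(d)$. By Eq. (25), $h$ reaches the value $\eta d^3$ at a time $d\,[1+O(\eta\ln\eta^{-1})+o(1)]$. The ratio $A/A_{\rm sep}(d)$ at that time tends to $1$ when we let $\epsilon\to0$ and then $\eta\to0$.

#### 2. Conservation of the action

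It remains to show that $A$ is then conserved, with a small *relative* error. By passing to subsequences we may assume that $d$ converges. If the limit is positive, Eq. (26) gives the conclusion.

Suppose that $d\to0$. In the variables $s/d$, $(x-x_c)/d$ and $P/d^{3/2}$, the equations keep their form, with small parameter $\tilde\epsilon$. Their coefficients and derivatives are bounded on compact sets, uniformly in $d$. Averaging therefore conserves $A$, with relative error $o(1)$, up to $s=Td$ for any fixed $T$.

For $s\ge Td$ we put $z=x-X(s,\lambda)$, where $X$ is the minimum. The implicit function theorem shows that $(X-x_c)/s$ and $\Omega^2/s$ are smooth functions of $s$ and $(\lambda-1)/s^2$. Hence $\Omega\asymp s^{1/2}$, $X'=O(1)$, and $X''=O(1+|\lambda-1|s^{-3})$. With $\gamma=-u_0'/u_0$, the equation for $z$ is

$$
\begin{gathered}
\epsilon^2(z''+\gamma z')=F(s,X+z,\lambda)+g,\\
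|g|\lesssim\epsilon^2(1+|\lambda-1|s^{-3})+\epsilon^2|zz'|+\epsilon^4z'^2 .
\end{gathered}
$$

We introduce the corrected action

$$
I=\frac1{u_0\Omega}\Big[\frac{\epsilon^2z'^2}{2}-\int_0^z\!F(s,X+\hat z,\lambda)\,d\hat z+\Big(\gamma+\frac{\Omega'}{\Omega}\Big)\frac{\epsilon^2zz'}2\Big].
$$

On differentiation, the terms in $\epsilon^2z'^2$ and $\Omega^2z^2$ cancel, leaving

$$|I'|\lesssim s^{-1/2}\big[\,|z|^3/s+\epsilon^2|zz'|/s^2+|g|(|z'|+|z|/s)\big].$$

While $|z|\ll s$, we have $|z|\lesssim I^{1/2}s^{-1/4}$ and $\epsilon|z'|\lesssim I^{1/2}s^{1/4}$. Therefore

$$|I'|\lesssim I^{3/2}s^{-9/4}+\epsilon Is^{-5/2}+\epsilon I^{1/2}s^{-1/4}(1+|\lambda-1|s^{-3}).$$

Initially $I\asymp d^{5/2}$. Integrating over $[Td,\pi]$, the relative change of $I$ is $O(T^{-5/4})+O(\tilde\epsilon)$. This also preserves $|z|/s\lesssim T^{-5/4}$, as required.

Finally, $A=2\pi I\,[1+O(T^{-5/4})+o(1)]$ on this interval. Letting $\epsilon\to0$, then $T\to\infty$, and then $\eta\to0$ proves Result 2.

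The rule that a captured action equals the separatrix area at the time of capture is classical [17], and so is the logarithmic dependence of the length of a canard on the detuning [12]. The estimates above establish them for a loop that shrinks to a point, and identify the scale $\epsilon^{4/3}$ in the logarithm.

### G. Comparison with earlier simulation results

The Gross-Pitaevskii (GP) simulations of Ref. [4] gave a transition at $f_{\max}=0.382$ Hz and a hysteretic return at $0.3815$ Hz. The excursion along the saddles seen in the latter case corresponds to the initial part of $x_*$, whose length is $d$ in Eq. (12). The hysteresis was expected there to require very fine tuning. Equation (13) quantifies this: once $|\delta|\ll\epsilon^{4/3}$, the residual energy depends only logarithmically on the detuning.

Our results also settle what happens at exactly the static critical velocity. Take $S=0$, $x_i=0$ and the trajectory (2), and let $\epsilon\to0$ with $\sin(\Theta/\epsilon-\pi/4)$ bounded away from zero. If this sine is negative, the condensate switches. If it is positive, the condensate returns in the dc regime. In that case $\Lambda=\frac76\ln(1/\epsilon)+O(1)$, so

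$$A(\pi)=\tfrac{24}5\big[\tfrac74\nu\epsilon\ln(1/\epsilon)\big]^{5/3}[1+o(1)].$$

The two outcomes alternate as $\epsilon$ decreases.

For the subcritical velocity considered in Ref. [4], a large initial phase difference triggered the transition. Near threshold, Eq. (9) shows that the effect of a small one is linear. One sign promotes the transition and the other suppresses it.

These results concern the mean-field equations (1), and we have not estimated $\epsilon_0$ or carried out simulations. In Ref. [4], the TM velocities had to be adjusted by about $0.5\%$ to match the GP evolution, an offset that may exceed the shift in Eq. (9). The predictions best suited to a test are therefore the oscillation of the threshold with $\Theta/\epsilon$, its slope in $x_i$, and Eq. (13) with $\delta$ measured from the observed threshold.

## IV. Conclusion

We have obtained the dynamical dc to ac threshold of the atom dc-SQUID for symmetric adiabatic barrier trajectories, within the nonlinear TM model with position-dependent parameters. An exact trajectory connecting minima to saddles separates the two regimes, up to an exponentially thin window of velocities. For a sinusoidal current-phase relation and the trajectory (2), the static criterion has an error of order $\epsilon^{5/2}$. This exponent is sharp, and the error alternates in sign. Just below threshold, the residual action follows the explicit law (12), and its limiting form (13) depends on the device and the trajectory only through $\nu\epsilon$ and $\epsilon^{4/3}/|\delta|$. Extending these results to the GP equation, and including quantum and thermal fluctuations of the initial phase, remain open problems.
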